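\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}
\newcommand{\PrL}{\mathrm{Pr}^{L}_{\mathrm{st}}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dual}{\mathrm{dual}}
\newcommand{\Ctors}{\CC^{\K\text{-}\mathrm{tors}}}
\newcommand{\Cloc}{\CC^{\K\text{-}\mathrm{loc}}}
\newcommand{\Ccpl}{\CC^{\K\text{-}\mathrm{cpl}}}
\newcommand{\Chat}{\widehat{\CC}_{\K}}
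\newcommand{\Chatloc}{(\Chat)^{F(\K)\text{-}\mathrm{loc}}}
\newcommand{\Floc}{F^{\mathrm{loc}}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}

\begin{document}
\setlength{\parindent}{0cm}
\setlength{\parskip}{0.8ex}

\title[A short proof of the fracture square]{A short proof of the symmetric monoidal fracture square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naumann, Pol and Ramzi showed that a rigidly-compactly generated symmetric monoidal stable $\infty$-category is glued, compatibly with tensor products, from its local objects and the Ind-completion of its dualizable complete objects. We give a short proof of their theorem in its full generality. It rests on the fact that compact torsion objects are orthogonal to local objects from both sides: one side gives full faithfulness and the other gives essential surjectivity.
\end{abstract}

\subjclass[2020]{55P60, 18N60, 55U35}
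\maketitle
\tableofcontents

\section{Introduction}

A standard way to study a stable $\infty$-category is to split it into a part concentrated near a closed subset and a part living on the open complement. The two parts can be reassembled by means of a recollement \cite{BBD}, \cite[Section A.8]{HA}, but its gluing functor is in general only lax symmetric monoidal. The model for a decomposition which does respect tensor products is the Beauville--Laszlo equivalence
\[
\mathsf{D}(\mathbb Z)\simeq \mathsf{D}(\mathbb Z_p)\times_{\mathsf{D}(\mathbb Q_p)}\mathsf{D}(\mathbb Z[1/p]),
\]
see for instance \cite[Section 5]{Bhatt}.

Naumann, Pol and Ramzi \cite{NPR} discovered that such decompositions exist very generally. In this paper we give a short proof of their result. To state it, let $\CC\in\CAlg(\PrL)$ be rigidly-compactly generated and let $\K$ be a set of compact objects. These data determine a localization $L\colon\CC\to\Cloc$ and a completion $\Lambda\colon\CC\to\Ccpl$, both symmetric monoidal. Put
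\[
\Chat:=\Ind\big((\Ccpl)^{\dual}\big).
\]
Restricting $\Lambda$ to dualizable objects and Ind-extending gives $F\colon\CC\to\Chat$. Localizing the source and target of $F$ then gives a commutative square
\begin{equation}\label{square}
\begin{tikzcd}
\CC \arrow[r,"L"] \arrow[d,"F"'] & \Cloc \arrow[d,"\Floc"]\\
\Chat \arrow[r,"\hat L"] & \Chatloc.
\end{tikzcd}
\end{equation}

\begin{Thm*}[\ref{thm-main}; {\cite[Theorem 5.11]{NPR}}]
For every rigidly-compactly generated $\CC\in\CAlg(\PrL)$ and every set $\K\subseteq\CC^\omega$, the square \eqref{square} is cartesian in $\CAlg(\PrL)$.
\end{Thm*}

Write $G$ for the functor from $\CC$ to the pullback. If $k\in\K$ and $c$ is compact, then there are no nonzero maps between $k\otimes c$ and a local object, in either direction. The absence of maps \emph{from} local objects says that $k\otimes c$ is complete, and this makes $G$ fully faithful. The absence of maps \emph{to} local objects makes $\Lambda k$ compact in $\Ccpl$. Its tensor product with any dualizable complete object is therefore a retract of some $\Lambda(k\otimes c)$, and this forces the right orthogonal of the image of $G$ to vanish.

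The original proof computes the right adjoint of $G$ using \cite{HY} and shows that the unit and counit are invertible. It needs a projection formula for the right adjoint of $F$, two Beck--Chevalley equivalences, and a description of the compact objects of $\Ccpl$ obtained from the torsion--complete equivalence of \cite{DG}. The same description appears in the work of Balmer and Sanders on completion \cite[Section 3]{BS}. More recently, Jin \cite[Section 2.2]{Jin} has recovered the theorem from a more general fracture square for maps of rigid envelopes. That proof constructs a map of short exact sequences of module categories and internal left adjoints, and then applies a general pullback lemma. A related excision criterion, with a Beck--Chevalley hypothesis, is due to Aoki \cite[Proposition 2.10]{Aoki}. The proof below dispenses with this apparatus. The right adjoint of $F$ never appears, nor does the torsion--complete equivalence, and we do not have to determine the compact objects of $\Ccpl$.

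Several ingredients are borrowed. The separate treatment of torsion and local objects follows \cite{NPR}, and our Lemma~\ref{lem-key} is a weak form of \cite[Lemma 4.16]{NPR}. Two-sided orthogonality is well known, see for example the proof of \cite[Lemma 7.2.4]{GR}. For small stable $\infty$-categories, a criterion of a similar kind for a square of Verdier quotients to be cartesian is \cite[Lemma 3.9]{Krause}. Our contribution is to observe that the weak form has a direct proof, and that it already yields the theorem if one tests against mapping spectra instead of computing an inverse. None of the results just listed is used in the proof.

\subsection*{Outline}
Section~\ref{sec-local} recalls local and complete objects. In Section~\ref{sec-fracture} we construct the square and prove the theorem. A reader who knows the statement can start at Remark~\ref{rem-pullback}.

\subsection*{Notations}
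\begin{enumerate}
\item The objects of $\CAlg(\PrL)$ are the presentably symmetric monoidal stable $\infty$-categories, and its maps are the colimit-preserving symmetric monoidal functors.
\item The full subcategories of compact and of dualizable objects of $\CC$ are $\CC^\omega$ and $\CC^{\dual}$, and the dual of $x$ is $\DD x$. We call $\CC$ \emph{rigidly-compactly generated} if it is compactly generated and $\CC^\omega=\CC^{\dual}$.
\item The mapping \emph{spectrum} from $x$ to $y$ is written $[x,y]$. For a class of objects $\II$, the full subcategory $\II^\perp$ consists of those $y$ with $[x,y]\simeq0$ for all $x\in\II$.
\item A \emph{localizing subcategory} is a full stable subcategory closed under colimits. It is a \emph{localizing ideal} if it is also closed under tensoring with arbitrary objects.
\end{enumerate}

\section{Local duality}\label{sec-local}

In this section we recall the definitions needed to state the theorem. The material is standard, see \cite[Section 3.3]{HPS} and \cite[Section 2]{BHV}. For the rest of the paper, $\CC\in\CAlg(\PrL)$ is rigidly-compactly generated and $\K\subseteq\CC^\omega$ is a set of objects.

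\begin{Def}
Let $\Ctors$ be the smallest localizing ideal containing $\K$, and put
\[
\Cloc:=(\Ctors)^\perp,\qquad \Ccpl:=(\Cloc)^\perp.
\]
The objects of these three subcategories are called \emph{torsion}, \emph{local} and \emph{complete}, respectively.
\end{Def}

\begin{Lem}\label{lem-local}
Let $k$ range over $\K$ and $c$ over $\CC^\omega$.
\begin{enumerate}
\item[(a)] The objects $k\otimes c$ generate $\Ctors$ as a localizing subcategory.
\item[(b)] An object $l$ is local if and only if $[k\otimes c,l]\simeq0$ for all $k$ and $c$, if and only if $\DD k\otimes l\simeq0$ for all $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
The localizing subcategory generated by the $k\otimes c$ contains $\K$ and lies in $\Ctors$. It is closed under tensoring with compact objects, hence with all objects. This proves (a) and the first equivalence in (b). The second follows from $[k\otimes c,l]\simeq[c,\DD k\otimes l]$.
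\end{proof}

\begin{Cons}\label{cons-loc}
We use the following standard form of Bousfield localization; see \cite[Propositions 5.5.4.15 and 5.5.4.20]{HTT} and \cite[Propositions 1.4.4.11, 2.2.1.9 and 4.1.7.4]{HA}. Let $\II\subseteq\CC$ be a localizing ideal which is generated by a set as a localizing subcategory. Then the inclusion $\II^\perp\subseteq\CC$ has a left adjoint $q$ with kernel $\II$, so the fibre of each unit map $x\to qx$ lies in $\II$. Moreover, $q$ refines to a map in $\CAlg(\PrL)$, initial among the maps out of $\CC$ which annihilate $\II$.

For $\II=\Ctors$ we obtain $L\colon\CC\to\Cloc$. By Lemma~\ref{lem-local}(b), $\Cloc$ is itself a localizing ideal, and it is generated by a set because it is presentable. For $\II=\Cloc$ we obtain $\Lambda\colon\CC\to\Ccpl$. We write $\cotimes$ for the tensor product of $\Ccpl$.
\end{Cons}

\section{The fracture square}\label{sec-fracture}

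In this section we construct the square \eqref{square}, following \cite{NPR}, and show that it is cartesian.

\begin{Def}
Put $\Chat:=\Ind((\Ccpl)^{\dual})$, and let $Y\colon(\Ccpl)^{\dual}\to\Chat$ be the Yoneda embedding.
\end{Def}

\begin{Rem}
The dualizable objects of $\Ccpl$ form a thick subcategory closed under tensor products and duals \cite[Theorem A.2.5]{HPS}. It is essentially small, since its objects are $\kappa$-compact as soon as the unit is. Hence $\Chat\in\CAlg(\PrL)$, and $Y$ is a symmetric monoidal equivalence onto $(\Chat)^\omega$ \cite[Corollary 4.8.1.14]{HA}. In particular $\Chat$ is rigidly-compactly generated, so Section~\ref{sec-local} applies to it.
\end{Rem}

\begin{Cons}
The functor $\Lambda$ carries $\CC^\omega=\CC^{\dual}$ into $(\Ccpl)^{\dual}$. Its Ind-extension is a map $F\colon\CC\to\Chat$ in $\CAlg(\PrL)$ with
\begin{equation}\label{eq-F}
F|_{\CC^\omega}\simeq Y\Lambda|_{\CC^\omega}.
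\end{equation}
In particular $F$ preserves compact objects. The word \emph{local}, applied to an object of $\Chat$, will refer to the set $F(\K)$, and $\hat L$ denotes the corresponding localization. The kernel of $\hat LF$ is a localizing ideal containing $\K$. Construction~\ref{cons-loc} therefore provides a factorization $\hat LF\simeq\Floc L$ in $\CAlg(\PrL)$, which is the square \eqref{square}.
\end{Cons}

We can now state the theorem.

\begin{Thm}\label{thm-main}
The square \eqref{square} is cartesian in $\CAlg(\PrL)$.
\end{Thm}

We prepare the proof with a remark on the pullback and one lemma.

\begin{Rem}\label{rem-pullback}
The forgetful functor from $\CAlg(\PrL)$ to $\infty$-categories preserves limits and detects equivalences \cite[Proposition 5.5.3.13]{HTT}, \cite[Section 3.2.2]{HA}. Thus an object of the pullback $\PP$ is a triple $p=(d,l,\alpha)$ with $d\in\Chat$, $l\in\Cloc$ and $\alpha\colon\hat Ld\simeq\Floc l$. We have to show that the colimit-preserving functor $G=(F,L)\colon\CC\to\PP$ is an equivalence of $\infty$-categories. Mapping spectra in a pullback are pullbacks of mapping spectra, so
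\[
[Gx,p]\simeq[Fx,d]\times_{[\hat LFx,\hat Ld]}[Lx,l].
\]
We only need two degenerate cases of this formula.
\begin{enumerate}
\item[(A)] If $Lx\simeq0$ or $l\simeq0$, then the projection $[Gx,p]\to[Fx,d]$ is an equivalence. Indeed, $[Lx,l]$ and $[\hat LFx,\hat Ld]\simeq[\Floc Lx,\Floc l]$ both vanish.
\item[(B)] If $d$ is local, then the projection $[Gx,p]\to[Lx,l]$ is an equivalence. Indeed, it is a base change of the equivalence $[Fx,d]\to[\hat LFx,\hat Ld]$.
\end{enumerate}
\end{Rem}

\begin{Lem}\label{lem-key}
Let $k\in\K$.
\begin{enumerate}
\item[(a)] For every $c\in\CC^\omega$, the object $k\otimes c$ is complete.
\item[(b)] For every $z\in(\Ccpl)^{\dual}$, the object $Fk\otimes Yz$ is a retract of $F(k\otimes c)$ for some $c\in\CC^\omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) If $l$ is local, then $[l,k\otimes c]\simeq[\DD k\otimes l,c]\simeq0$ by Lemma~\ref{lem-local}(b).

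(b) For any $x\in\CC$ the fibre of $x\to\Lambda x$ is local, so $[k,x]\simeq[k,\Lambda x]\simeq[\Lambda k,\Lambda x]$. Since $k$ is compact, and colimits in $\Ccpl$ are obtained by applying $\Lambda$ to colimits in $\CC$, it follows that $\Lambda k$ is compact in $\Ccpl$. So is $\Lambda k\cotimes z$, because $[\Lambda k\cotimes z,-]\simeq[\Lambda k,\DD z\cotimes-]$. Now write $z$, as an object of $\CC$, as a filtered colimit of objects $c_i\in\CC^\omega$. In $\Ccpl$ we get
\[
\Lambda k\cotimes z\simeq\Lambda(k\otimes z)\simeq\colim_i\Lambda(k\otimes c_i).
\]
By compactness, $\Lambda k\cotimes z$ is a retract of some $\Lambda(k\otimes c_i)$. Both objects are dualizable, so we may apply $Y$ and conclude by \eqref{eq-F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We first show that $G$ is fully faithful, that is, that the map $\theta\colon[x,y]\to[Gx,Gy]$ is an equivalence for all $x,y\in\CC$. As $G$ preserves colimits, we may assume that $x$ is compact. As the fibre of $y\to Ly$ is torsion, we may assume that $y$ is local or torsion.
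\begin{itemize}
\item Let $y$ be local. Then $\DD(Fk)\otimes Fy\simeq F(\DD k\otimes y)\simeq0$ for all $k\in\K$, so $Fy$ is local by Lemma~\ref{lem-local}(b). By (B), $\theta$ is the map $[x,y]\to[Lx,Ly]$, which is an equivalence because $y$ is local.
\item Let $y$ be torsion. By (A), $\theta$ is the map $[x,y]\to[Fx,Fy]$. Both sides preserve colimits in $y$, since $x$ and $Fx$ are compact. By Lemma~\ref{lem-local}(a) we may therefore take $y=k\otimes c$ with $k\in\K$ and $c\in\CC^\omega$. By \eqref{eq-F} the map is then $[x,y]\to[\Lambda x,\Lambda y]$, which is an equivalence because $y$ is complete by Lemma~\ref{lem-key}(a).
\end{itemize}

It remains to show that $G$ is essentially surjective. By the adjoint functor theorem $G$ has a right adjoint, and by full faithfulness the cofibre of each counit map is right orthogonal to the image of $G$. So it suffices to show that an object $p=(d,l,\alpha)$ with $[Gx,p]\simeq0$ for all $x\in\CC$ is zero.

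Taking $x=k\otimes c$ in (A) gives $[F(k\otimes c),d]\simeq0$ for all $k\in\K$ and $c\in\CC^\omega$. By Lemma~\ref{lem-key}(b), it follows that $[Fk\otimes Yz,d]\simeq0$ for all $k\in\K$ and $z\in(\Ccpl)^{\dual}$. Thus $d$ is local, by Lemma~\ref{lem-local}(b) for $\Chat$. Taking $x=l$ in (B) now gives $[l,l]\simeq0$. Hence $l\simeq0$ and $d\simeq\hat Ld\simeq\Floc l\simeq0$.
\end{proof}

\begin{Rem}
The proof never uses that \emph{all} dualizable complete objects enter the definition of $\Chat$. It applies unchanged if $(\Ccpl)^{\dual}$ is replaced by any thick subcategory of it which contains $\Lambda(\CC^\omega)$ and is closed under tensor products and duals.
\end{Rem}

\end{document}
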